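\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Nonexistence at the higher critical exponents]{A short proof of nonexistence at and above the higher critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clapp, Faya and Pistoia found domains in $\mathbb{R}^{N}$, homotopy equivalent to a $k$-dimensional product of spheres, where the Dirichlet problem for $-\Delta u=|u|^{p-2}u$ has infinitely many solutions if $2<p<\frac{2(N-k)}{N-k-2}$ and only the trivial one if $p\geq\frac{2(N-k)}{N-k-2}+\varepsilon$. We give a proof with no small parameter. The domain is defined by one explicit inequality, and the signs in Pohozhaev's identity follow from convexity and from $t+1/t\geq2$. The proof works with $\varepsilon=0$, which answers a question of those authors.
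\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}
-\Delta u=|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\tag{$\wp_p$}\label{prob}
\end{equation}
in a bounded smooth domain $\Omega\subset\mathbb{R}^{N}$. Solutions are understood to lie in $\mathcal{C}^{2}(\Omega)\cap\mathcal{C}^{1}(\overline{\Omega})$, and hence in $\mathcal{C}^{2}(\overline{\Omega})$ by Schauder theory. Given $0\leq k\leq N-3$, we write throughout
\[
n:=N-k,\qquad q:=2_{N,k}^{\ast}=\frac{2n}{n-2},\qquad\text{so that}\quad\frac{n}{q}=\frac{n}{2}-1.
\]

Starshaped domains carry no nontrivial solution for $p\geq\frac{2N}{N-2}$ \cite{po}. At $p=\frac{2N}{N-2}$, nontrivial reduced $\mathbb{Z}/2$-homology produces one \cite{bc}. Passaseo \cite{pa1,pa2} discovered that topology loses this effect for larger exponents: certain domains homotopy equivalent to $\mathbb{S}^{k}$ admit only the trivial solution when $p\geq q$.

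Clapp, Faya and Pistoia \cite[Theorem 1.3]{cfp} passed from spheres to products $\mathbb{S}^{k_{1}}\times\cdots\times\mathbb{S}^{k_{m}}$ of dimension $k$. For each $\varepsilon>0$ they built a domain of this homotopy type with infinitely many solutions for $2<p<q$ and no nontrivial one for $p\geq q+\varepsilon$, and they asked whether $\varepsilon$ can be removed. For a fixed $p>q$, nonexistence in thin tubes around any compact $k$-dimensional submanifold is due to Pacard, Pacella and Sciunzi \cite{pps} for positive solutions, and to Molle and Passaseo \cite{mp} for all solutions. Each of these proofs leaves an error in Pohozhaev's identity, and then thins the domain until the gap between $p$ and $q$ absorbs it.

Here we write down the inequality that the identity requires and use it as the definition of the domain. No error appears, so there is no thickness to choose and no limit to take. The vector field of \cite{cfp}, which is obtained from differential equations, is not needed either.

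\begin{theorem}\label{thm1}
Let $k_{1},\ldots,k_{m}\geq1$, $k=k_{1}+\cdots+k_{m}\leq N-3$ and $m\leq N-k$. Let $\Omega$ be the set of points $(y^{1},\ldots,y^{m},z)\in\mathbb{R}^{k_{1}+1}\times\cdots\times\mathbb{R}^{k_{m}+1}\times\mathbb{R}^{N-k-m}$ such that all $y^{i}\neq0$ and
\[
|z|^{2}+\sum_{i=1}^{m}k_{i}\left(\frac{|y^{i}|}{q}+\frac{1}{2|y^{i}|}\right)<k\left(\frac{1}{q}+\frac{1}{2}\right).
\]
Then $\Omega$ is a bounded smooth domain homotopy equivalent to $\mathbb{S}^{k_{1}}\times\cdots\times\mathbb{S}^{k_{m}}$. In it, \eqref{prob} has infinitely many solutions for every $p\in(2,q)$ and only the trivial solution for every $p\geq q$.
\end{theorem}

The condition $m\leq N-k$ is not displayed in \cite[Theorem 1.3]{cfp}. However, the domain constructed there lies in the same product of Euclidean spaces and is defined only under this condition. So Theorem \ref{thm1} contains all that their proof gives, with a single domain for all $\varepsilon\geq0$. For nonexistence the condition can be dropped, at the price of a less explicit domain.

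\begin{theorem}\label{thm2}
Let $M$ be a closed connected smooth submanifold of $\mathbb{S}^{N-1}$ of dimension $k$, $1\leq k\leq N-3$. There is a bounded smooth domain in $\mathbb{R}^{N}$, homotopy equivalent to $M$, in which \eqref{prob} has only the trivial solution for every $p\geq q$. Every product $\mathbb{S}^{k_{1}}\times\cdots\times\mathbb{S}^{k_{m}}$ of dimension $k$, with all $k_i\geq1$, is diffeomorphic to such an $M$.
\end{theorem}

Tori thus give domains of cup-length $k+1$ for all $1\leq k\leq N-3$, as announced in the abstract of \cite{cfp}. One case of the literal wording of \cite[Theorem 1.3]{cfp} is proved neither there nor here: the existence of infinitely many solutions when $m>N-k$ and $\frac{2N}{N-2}\leq p<q$.

Our lemma also applies to the weighted problem
\begin{equation}
-\Delta u=K|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\label{probK}
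\end{equation}
where $K\in\mathcal{C}^{1}(\overline{\Omega})$ is positive on $\overline{\Omega}$. It yields the companion result \cite[Theorem 1.2]{cfp} on doubly starshaped domains.

\begin{theorem}\label{thm3}
Let $0\leq k\leq N-3$ and $0<\tau_{0}<\tau_{1}$. Let $\Theta\subset(\tau_{0},\tau_{1})\times\mathbb{R}^{n-1}$ be a bounded smooth domain whose outer normal satisfies
\begin{equation}
\langle(t-\tau_{j},z),\nu_{\Theta}(t,z)\rangle>0\quad\text{on }\partial\Theta\smallsetminus\{(\tau_{j},0)\},\quad j=0,1.
\label{star}
\end{equation}
Put $\Omega:=\{(y,z)\in\mathbb{R}^{k+1}\times\mathbb{R}^{n-1}:(|y|,z)\in\Theta\}$. Suppose that $K$ depends only on $(|y|,z)$, and that $\langle y,\partial_{y}K\rangle\leq0$ and $\langle z,\partial_{z}K\rangle\leq0$. Then \eqref{probK} has infinitely many solutions for $p\in(2,q)$ and only the trivial solution for $p\geq q$.
\end{theorem}

Several ingredients are borrowed. Multipliers $\langle\chi,\nabla u\rangle+a(x)u$ go back to Pucci and Serrin \cite{ps}; see also \cite{sch,mm} for general vector fields on domains which are not starshaped. In Theorems \ref{thm1} and \ref{thm2}, $\chi(x)$ is $x$ minus its nearest point on a submanifold, as in \cite{mp}; compare \cite[Section 8]{pps}. The existence argument is the standard one, also used in \cite{cfp}. For Theorem \ref{thm3} we keep the vector field of \cite{cfp}, which goes back to Passaseo, and only shorten the verification. What seems to be new is to take $a$ subharmonic and let it define the domain. This puts the submanifold on $\partial\Omega$ instead of at the core of a tube. The results of \cite{cfp} on Hopf maps are not treated here.

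Section \ref{sec:mult} contains the integral inequality, and Section \ref{sec:ex} treats $p<q$. The three theorems are proved in Section \ref{sec:nonex}, independently of one another.

\section{Subharmonic multipliers}\label{sec:mult}

We write $\nu$ for the outer unit normal of $\Omega$, and $\mathrm{d}\chi\leq I$ if $\langle\mathrm{d}\chi[\eta],\eta\rangle\leq|\eta|^{2}$ for all $\eta\in\mathbb{R}^{N}$.

\begin{lemma}\label{lem}
Let $\chi\in\mathcal{C}^{1}(\overline{\Omega},\mathbb{R}^{N})$ and $a\in\mathcal{C}^{2}(\overline{\Omega})$ satisfy $\mathrm{d}\chi\leq I$, $\Delta a\geq0$ and $\dv(K\chi)\leq paK$ in $\Omega$. Then every solution of \eqref{probK} satisfies
\begin{equation}
\frac{1}{2}\int_{\partial\Omega}\langle\chi,\nu\rangle|\nabla u|^{2}+\int_{\Omega}\Big(\frac{1}{2}\dv\chi-1-a\Big)|\nabla u|^{2}\leq0.
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
By the equation, the field $X:=\langle\chi,\nabla u\rangle\nabla u-\frac{1}{2}|\nabla u|^{2}\chi+\frac{1}{p}K|u|^{p}\chi$ satisfies
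\begin{align*}
\dv X&=\langle\mathrm{d}\chi[\nabla u],\nabla u\rangle-\tfrac{1}{2}|\nabla u|^{2}\dv\chi+\tfrac{1}{p}|u|^{p}\dv(K\chi)\\
&\leq\big(1-\tfrac{1}{2}\dv\chi\big)|\nabla u|^{2}+aK|u|^{p}.
\end{align*}
On $\partial\Omega$ we have $u=0$ and $\nabla u$ is normal, so $\langle X,\nu\rangle=\frac{1}{2}\langle\chi,\nu\rangle|\nabla u|^{2}$. Testing the equation with $au$ gives
\[
\int_{\Omega}aK|u|^{p}=\int_{\Omega}a|\nabla u|^{2}-\frac{1}{2}\int_{\Omega}u^{2}\Delta a\leq\int_{\Omega}a|\nabla u|^{2}.
\]
Now apply the divergence theorem to $X$.
\end{proof}

\begin{corollary}\label{cor}
Let $\chi$ and $a$ be smooth on $\overline{\Omega}$, with $\langle\chi,\nu\rangle\geq0$ on $\partial\Omega$ and
\[
\mathrm{d}\chi\leq I,\qquad\Delta a\geq0,\qquad\frac{1}{q}\dv\chi\leq a<\frac{1}{2}\dv\chi-1\qquad\text{in }\Omega.
\]
Then \eqref{prob} has only the trivial solution for every $p\geq q$.
\end{corollary}

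\begin{proof}
As $q>2$, the last two inequalities force $\dv\chi>0$. Hence $\frac{1}{p}\dv\chi\leq a$, and Lemma \ref{lem} applies with $K=1$. By \eqref{key}, $\nabla u=0$ in $\Omega$, so $u=0$.
\end{proof}

\section{Existence}\label{sec:ex}

Let $k_{1},\ldots,k_{m}\geq0$ have sum $k\leq N-3$, and let $m\leq n$. For $x=(y^{1},\ldots,y^{m},z)$ with $y^{i}\in\mathbb{R}^{k_{i}+1}$ and $z\in\mathbb{R}^{n-m}$, put $t_{i}:=|y^{i}|$ and $t:=(t_{1},\ldots,t_{m})$.

\begin{proposition}\label{prop}
Let $\Theta$ be a bounded smooth domain with $\overline{\Theta}\subset(0,\infty)^{m}\times\mathbb{R}^{n-m}$, let $\Omega=\{x:(t,z)\in\Theta\}$, and let $K$ depend only on $(t,z)$. If $2<p<q$, then \eqref{probK} has infinitely many solutions.
\end{proposition}

\begin{proof}
We use the symmetric mountain pass theorem \cite{ar}, \cite[Theorem 9.12]{r}. It states that an even $\mathcal{C}^{1}$ functional $J$ on an infinite dimensional Hilbert space, with $J(0)=0$, has an unbounded sequence of critical values provided that: it satisfies the Palais--Smale condition; it has positive infimum on some sphere centred at $0$; and on each finite dimensional subspace it is nonpositive outside a ball.

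Let $w:=t_{1}^{k_{1}}\cdots t_{m}^{k_{m}}$, which is smooth and positive on $\overline{\Theta}$. Give $H_{0}^{1}(\Theta)$ the equivalent norm $\Vert v\Vert^{2}:=\int_{\Theta}w|\nabla v|^{2}$ and set
\[
J(v):=\frac{1}{2}\Vert v\Vert^{2}-\frac{1}{p}\int_{\Theta}wK|v|^{p}.
\]
Since $\Theta\subset\mathbb{R}^{n}$ and $p<q$, the embedding $H_{0}^{1}(\Theta)\subset L^{p}(\Theta)$ is compact. Palais--Smale sequences are bounded because $pJ(v)-J'(v)v=(\frac{p}{2}-1)\Vert v\Vert^{2}$. They have convergent subsequences because $\nabla J$ is the identity minus a compact map. The other two hypotheses hold because $p>2$.

So $-\dv(w\nabla v)=wK|v|^{p-2}v$ has infinitely many solutions in $H_{0}^{1}(\Theta)$. They lie in $\mathcal{C}^{2}(\overline{\Theta})$ by the usual subcritical bootstrap. For each of them $u(x):=v(t,z)$ solves \eqref{probK}, since $\Delta u=w^{-1}\dv(w\nabla v)$.
\end{proof}

\section{Nonexistence}\label{sec:nonex}

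\noindent\textbf{Proof of Theorem \ref{thm1}.}\quad With $t_{i}=|y^{i}|$, set
\[
\chi(x):=x-\Big(\frac{y^{1}}{t_{1}},\ldots,\frac{y^{m}}{t_{m}},0\Big),\qquad a(x):=\frac{1}{q}\Big(n+\sum_{i}k_{i}(t_{i}-1)\Big).
\]
The function $a$ is convex, so $\Delta a\geq0$. The derivative of $y/|y|$ is $1/|y|$ times the orthogonal projection onto $y^{\perp}$. Therefore $\mathrm{d}\chi\leq I$ and, since $t_{i}+1/t_{i}\geq2$,
\[
\dv\chi=n+\sum_{i}k_{i}\Big(1-\frac{1}{t_{i}}\Big)\leq qa.
\]
Using $\frac{n}{q}=\frac{n}{2}-1$, we have
\[
\Psi(t,z):=|z|^{2}+a-\frac{1}{2}\dv\chi+1=|z|^{2}+\sum_{i}k_{i}(t_{i}-1)\Big(\frac{1}{q}-\frac{1}{2t_{i}}\Big).
\]
Expanding the products shows that $\Omega=\{x:\Psi(t,z)<0\}$. In particular $a<\frac{1}{2}\dv\chi-1$ in $\Omega$.

The function $\Psi$ is convex on $(0,\infty)^{m}\times\mathbb{R}^{n-m}$ and has compact sublevel sets. It is negative when $z=0$ and all $t_{i}\in(1,q/2)$, so none of its zeros is a critical point. Hence $\Theta:=\{\Psi<0\}$ is a bounded smooth convex domain with closure in $(0,\infty)^{m}\times\mathbb{R}^{n-m}$. Consequently $\Omega\cong\Theta\times\mathbb{S}^{k_{1}}\times\cdots\times\mathbb{S}^{k_{m}}$ is a bounded smooth domain of the stated homotopy type.

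Finally, $\Psi$ vanishes at the point $e$ given by $t=(1,\ldots,1)$, $z=0$. On $\partial\Omega$, the derivative of $x\mapsto\Psi(t,z)$ in the direction $\chi$ is
\[
\langle\nabla\Psi(t,z),(t,z)-e\rangle\geq\Psi(t,z)-\Psi(e)=0,
\]
by convexity. Thus $\langle\chi,\nu\rangle\geq0$. Corollary \ref{cor} settles $p\geq q$, and Proposition \ref{prop} settles $2<p<q$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm2}.}\quad Let $F:=\frac{1}{2}\operatorname{dist}(\cdot,M)^{2}$ and $\chi:=\nabla F$. For small $\delta\in(0,1)$, the closed $\delta$-neighbourhood $T$ of $M$ in $\mathbb{R}^{N}$ is the disjoint union of the normal discs $B_{\xi}$ of radius $\delta$ centred at the points $\xi\in M$. Moreover $F$ is smooth near $T$, with $F(x)=\frac{1}{2}|x-\xi|^{2}$ and $\chi(x)=x-\xi$ on $B_{\xi}$. On $M$, then, $\mathrm{d}\chi$ is the projection onto the normal space, and $\Delta F=n$. Decreasing $\delta$, we may assume that $\Delta F\geq1$ on $T$.

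Because $M\subset\mathbb{S}^{N-1}$,
\[
F(x)=\tfrac{1}{2}(|x|^{2}+1)-h(x),\qquad h(x):=\max_{\xi\in M}\langle x,\xi\rangle.
\]
The function $h$ is convex, so $\mathrm{d}\chi\leq I$. It is positively homogeneous of degree one and $\Delta h=k$ on $M$. So for $|s-1|\leq\delta$ the point $s\xi$, which lies in $B_{\xi}$, satisfies $\Delta F(s\xi)=N-k/s$.

Set
\[
a:=\frac{1}{q}\Delta F+\lambda F,\qquad\Psi:=a-\frac{1}{2}\Delta F+1=\lambda F+1-\frac{1}{n}\Delta F.
\]
By compactness we can fix $\lambda>0$ so large that $\Delta a\geq0$ on $T$, $\Psi>0$ on $\partial T$, and $\Psi$ is convex on every disc $B_{\xi}$. Let $\Omega:=\{x\in T:\Psi(x)<0\}$. By construction, $\frac{1}{q}\dv\chi\leq a<\frac{1}{2}\dv\chi-1$ in $\Omega$. The value
\[
\Psi(s\xi)=\frac{\lambda}{2}(s-1)^{2}-\frac{k}{n}\Big(1-\frac{1}{s}\Big)
\]
is independent of $\xi$. It is zero at $s=1$ and negative at some $s_{0}\in(1,1+\delta)$. Hence $\Omega\cap B_{\xi}$ is a convex set containing $s_{0}\xi$, and $\Omega$ deformation retracts onto $s_{0}M$ along segments. If $x\in B_{\xi}$ and $\Psi(x)=0$, convexity gives
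\[
\nabla\Psi(x)\neq0\qquad\text{and}\qquad\langle\nabla\Psi(x),x-\xi\rangle\geq\Psi(x)-\Psi(\xi)=0.
\]
So $\Omega$ is a bounded smooth domain with $\langle\chi,\nu\rangle\geq0$, and Corollary \ref{cor} applies.

For the last assertion, translate a closed hypersurface $Y\subset\mathbb{R}^{d}$ into $(0,\infty)\times\mathbb{R}^{d-1}$. Then $(\omega,(t,z))\mapsto(t\omega,z)$ embeds $\mathbb{S}^{j}\times Y$ as a hypersurface of $\mathbb{R}^{j+d}$. By induction, every $k$-dimensional product of spheres embeds in $\mathbb{R}^{k+1}$, and hence in $\mathbb{S}^{N-1}$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm3}.}\quad Proposition \ref{prop} covers $2<p<q$. Let $u$ be a solution with $p\geq q$. Writing $t=|y|$, put
\[
\sigma(t):=\frac{kt+\tau_{0}^{k+1}t^{-k}}{k+1},\qquad\chi(y,z):=\Big(y-\sigma(t)\frac{y}{t},\,z\Big),\qquad a:=\frac{n}{q}.
\]
We have $\sigma(\tau_{0})=\tau_{0}$ and $0\leq\sigma'\leq1$ on $[\tau_{0},\tau_{1}]$, so $\tau_{0}\leq\sigma(t)\leq t\leq\tau_{1}$ there. The symmetric matrix $\mathrm{d}\chi$ has eigenvalues $1-\sigma'$, $1-\sigma/t$ and $1$, counted $1$, $k$ and $n-1$ times. Thus $\mathrm{d}\chi\leq I$ and $\dv\chi=N-\sigma'-k\sigma/t=n$. The assumptions on $K$ give $\langle\chi,\nabla K\rangle\leq0$, so $\dv(K\chi)\leq nK\leq paK$. Lemma \ref{lem} now reads
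\[
\int_{\partial\Omega}\langle\chi,\nu\rangle|\nabla u|^{2}\leq0.
\]
But $\langle\chi,\nu\rangle=\langle(t-\sigma(t),z),\nu_{\Theta}\rangle$ is a convex combination of the two quantities in \eqref{star}, so it is positive almost everywhere. Hence $\nabla u=0$ on $\partial\Omega$. The extension of $u$ by zero therefore belongs to $H^{2}(\mathbb{R}^{N})$ and satisfies $|\Delta u|\leq C|u|$ almost everywhere. By unique continuation \cite[Theorem XIII.63]{rs}, such a function is identically zero once it vanishes on a nonempty open set. So $u=0$. \qed

\end{document}
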